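\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\pat}{pat}

\begin{document}

\title[Permutations most of whose patterns are distinct]
{Permutations most of whose patterns of a given length are distinct}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The longest permutations whose patterns of length $k$ are all distinct are known to have length $k+\lfloor\sqrt{2k-1}\rfloor-1$. We extend this result to permutations of every length $n$, by bounding from both sides the proportion of repetitions which cannot be avoided. The bounds vanish exactly when the known formula says they should, and they agree up to a constant factor when $k/n$ is bounded away from $1$. It follows that, for fixed $0<\eta<1$, the largest $n$ for which some $\sigma\in S_n$ contains at least $\eta\binom nk$ distinct patterns of length $k$ is $2k^2/(\log k+O_\eta(1))^2$. This locates the transition in a problem of Hegarty. It also follows that the maximum number of patterns in a permutation of length $n$ is $2^n-\Theta(n2^{n-\sqrt{2n}})$, which closes the gap between two bounds of Miller.
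\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Notation}

We put $[n]=\{1,\dots,n\}$ and write elements of $S_n$ as words $\sigma=\sigma_1\cdots\sigma_n$. Once $\sigma$ is fixed, an element $x\in[n]$ is called a \emph{point}, with \emph{position} $x$ and \emph{value} $\sigma_x$. A \emph{horizontal window} is a set of points with consecutive positions, and a \emph{vertical window} is a set of points with consecutive values. The indicator of a statement $T$ is $\mathbf 1[T]$. Logarithms are natural. Constants implied by $O$ and $\Theta$ are absolute unless a subscript indicates otherwise.

\section{Introduction}

Let $\sigma\in S_n$. The \emph{pattern} of a set of points $x_1<\dots<x_k$ is the permutation in $S_k$ whose entries are in the same relative order as $\sigma_{x_1},\dots,\sigma_{x_k}$. We are concerned with how close the map from sets to patterns can come to being injective.

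Wilf asked for the maximum number $\pat(n)$ of distinct patterns, of all lengths together, in a permutation of length $n$. Coleman \cite{C} showed that $\pat(n)^{1/n}\to2$, and Albert, Coleman, Flynn and Leader \cite{ACFL} that $\pat(n)\sim 2^n$. The best estimates we know of are those of Miller \cite{M}:
\begin{equation}\label{miller}
2^n-O\big(n^2\,2^{n-\sqrt{2n}}\big)\le \pat(n)\le 2^n-\Theta\big(n\,2^{n-\sqrt{2n}}\big).
\end{equation}

Hegarty \cite{H} considered one length at a time. He called $\sigma$ a \emph{$k$-separator} if its $k$-sets of points all have different patterns, and proved that the greatest length $F(k)$ of a $k$-separator is $k+\lfloor\sqrt{2k-3}\rfloor+\epsilon_k$ with $\epsilon_k\in\{-1,0\}$. In the published version of his paper he conjectured that
\begin{equation}\label{exact}
F(k)=k+\lfloor\sqrt{2k-1}\rfloor-1,
\end{equation}
and proved the lower bound. Gunby \cite{G} established \eqref{exact} for $k\ge320801$. It holds for all $k\geq2$ by the following two theorems of Bevan, Homberger and Tenner \cite{BHT}, in which $n>l\ge1$.
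\begin{itemize}
\item[(B1)] A permutation $\sigma\in S_n$ is an $(n-l)$-separator if and only if $|x-y|+|\sigma_x-\sigma_y|\ge l+2$ for all $x\ne y$.
\item[(B2)] There is an $(n-l)$-separator in $S_n$ if and only if $n\ge l^2/2+2l+1$.
\end{itemize}

These results say when the first repetition is forced, but not how many repetitions are forced afterwards. Following \cite{H}, let $P(k,l)$ be the greatest number of distinct patterns of length $k$ in a permutation of length $k+l$, and put
\[
Q(k,l)=P(k,l)\Big/\binom{k+l}{k}.
\]
Thus \eqref{exact} describes when $Q(k,l)=1$. Hegarty asked how fast $Q(k,l)$ falls towards zero as $l$ grows. One way to measure this is the following.

\begin{definition}
For $0<\eta\le1$ and $k\ge2$, let $F_\eta(k)$ be the largest $n$ such that some $\sigma\in S_n$ contains at least $\eta\binom nk$ distinct patterns of length $k$.
\end{definition}

We have $F_1=F$. For fixed $\eta$, \eqref{exact} and the trivial bound $P(k,l)\le k!$ place $F_\eta(k)$ between $(1+o(1))k$ and $(e^{-2}+o(1))k^2$. Lengths near the upper end of this range are those relevant to superpatterns; see \cite{CKS}.

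To state our result, put
\begin{equation}\label{params}
n=k+l,\qquad d=\lfloor\sqrt{2n+2}\rfloor-1,\qquad \theta_j=\binom{n-j}{k}\Big/\binom nk,
\end{equation}
with $\theta_j=0$ for $j>l$. So $\theta_j$ is the probability that a random $k$-subset of $[n]$ misses $j$ given points.

\begin{theorem}\label{main}
There are absolute constants $c_0,C_0>0$ such that, for all $k\ge2$ and $l\ge0$,
\begin{equation}\label{bounds}
1-C_0\,k\theta_d\ \le\ Q(k,l)\ \le\ 1-c_0\min\Big\{1,\ k\theta_{d+2}+\frac kn\,\theta_d\Big\}.
\end{equation}
For each sufficiently large $n$, a single permutation in $S_n$ gives the lower bound for all $2\le k\le n$. Moreover, $Q(k,l)\to0$ whenever $k\theta_{d+2}\to\infty$.
\end{theorem}

Both sides of \eqref{bounds} equal $1$ when $l<d$, and both are less than $1$ otherwise. Since $l<d$ is equivalent to $(l+1)^2\le2k-1$, the theorem contains \eqref{exact}. We do not claim a new proof of that formula: (B1) and (B2) supply the term $(k/n)\theta_d$, and they handle finitely many small $n$. What is new is the range $n>F(k)$, where we obtain the following.

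\begin{corollary}\label{cor}
{\rm (i)} Fix $\gamma<1$. If $n$ is sufficiently large and $2\le k\le\gamma n$, then
\[
1-Q(k,n-k)=\Theta_\gamma\Big(\min\big\{1,\ k(1-k/n)^{\sqrt{2n}}\big\}\Big).
\]
{\rm (ii)} For fixed $0<\eta<1$, as $k\to\infty$,
\[
F_\eta(k)=\frac{2k^2}{(\log k+O_\eta(1))^2}.
\]
{\rm (iii)} $\pat(n)=2^n-\Theta\big(n\,2^{n-\sqrt{2n}}\big)$.
\end{corollary}

The proofs are in Section 2. For the lower bound we use Miller's tilted checkerboard \cite{M}, cut off at the required length much as in \cite{H}. The idea of reading off the rows and columns of a tilted grid from a pattern comes from \cite{C,ACFL,M}. Miller's criterion is that a repeated pattern must truncate or avoid at least two rows or columns. This is not enough here, because near the threshold in (ii) a typical $k$-set avoids $k^{1/2+o(1)}$ of them. Our main step is to show that, with few exceptions, a repetition requires $m$ large gaps which are all attached to a subgrid with $O(m)$ rows and columns.

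For the upper bound we exchange nearby points, as in \cite{M,H}, and we find such points by Hegarty's device of summing distances over a block of consecutive values. To this we add a second moment argument which applies to every permutation. Section 3 lists what remains open.

\section{Proof of Theorem \ref{main}}

Suppose first that $n$ is bounded. If $l<d$, then $Q(k,l)=1$ by (B2), or trivially if $l=0$. If $l\ge d$, then $\theta_d>0$, and $Q(k,l)<1$ by (B2). So \eqref{bounds} holds with suitable constants. From now on we assume that $n$ exceeds a large absolute constant. In particular,
\[
\sqrt{2n}-2\le d\le\sqrt{2n}\qquad\text{and}\qquad n\le d^2\le 2n.
\]

Put $q=k/n$ and $z=qd$. Probabilities refer to a uniformly random $k$-subset $A$ of $[n]$. Since $\theta_{j+1}/\theta_j=1-k/(n-j)$ for $j\le l$, we have
\begin{equation}\label{theta}
\theta_{i+j}\le\theta_i\theta_j\le\theta_i\,e^{-qj}.
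\end{equation}
A union bound gives $\theta_j\ge1-qj$. If $I,J\subseteq[n]$ are disjoint and $|J|<n$, then
\begin{equation}\label{IJ}
\PP(I\subseteq A,\ A\cap J=\emptyset)\le\Big(\frac{k}{n-|J|}\Big)^{|I|}\theta_{|J|},
\end{equation}
with equality when $|I|=1$. If $|J|\le n/2$, the right-hand side is at most $(2q)^{|I|}\theta_{|J|}$.

\subsection{Proof of Lower Bound}

Put
\[
\alpha=\lceil d/2\rceil,\qquad \beta=\lfloor d/2\rfloor,\qquad a=2\alpha+1,\qquad b=2\beta+1.
\]

\begin{definition}
The \emph{column} $c(x)\ge0$ and the \emph{row} $r(x)\in[a]$ of $x\in[n]$ are the integers determined by
\[
2x=a\,c(x)+r(x).
\]
Let $\tau\in S_n$ be the permutation such that $\tau_x<\tau_y$ if and only if either $r(x)<r(y)$, or $r(x)=r(y)$ and $x>y$.
\end{definition}

For example, $n=12$ gives $a=b=5$ and $\tau=5\;10\;2\;7\;12\;4\;9\;1\;6\;11\;3\;8$. Note that $\tau$ does not depend on $k$. In this subsection all values refer to $\tau$.

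Since $a$ is odd, $c(x)\equiv r(x)\pmod 2$. The odd number $ab$ is either $(d+1)^2$ or $(d+1)^2-1$, and $(d+1)^2\le2n+2<(d+2)^2$. Hence $ab-1\le2n<a(b+2)$. It follows that each of the columns $0,\dots,b-1$ has exactly one point in every row of its own parity, and that any further points lie in columns $b$ and $b+1$. In particular, a row contains at least $\beta$ points, and two consecutive rows contain at least $b\ge d$ points.

We measure the room between two points by
\begin{align*}
u(x,y)&=c(y)-c(x)-\mathbf 1[\tau_x>\tau_y]&&\text{when }x<y,\\
v(x,y)&=r(y)-r(x)-\mathbf 1[x<y]&&\text{when }\tau_x<\tau_y.
\end{align*}

\begin{lemma}\label{room}
The functions $u$ and $v$ are non-negative, and the following hold.
\begin{itemize}
\item[(i)] The number of positions strictly between $x$ and $y$ is at least $\alpha$ if $u(x,y)\ge1$, and at least $d$ if $u(x,y)\ge2$.
\item[(ii)] The number of values strictly between $\tau_x$ and $\tau_y$ is at least $\beta$ if $v(x,y)\ge1$, and at least $d$ if $v(x,y)\ge2$.
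\item[(iii)] A horizontal window of at most $\alpha+1$ points and a vertical window of at most $\beta+1$ points have at most one point in common.
\end{itemize}
\end{lemma}

\begin{proof}
If $x<y$, then $\tau_x>\tau_y$ exactly when $r(y)\le r(x)$. Thus
\[
2(y-x)=a\,u(x,y)+\rho,\quad\text{where}\quad \rho=r(y)-r(x)+a\,\mathbf 1[r(y)\le r(x)]\in[a].
\]
This gives $u\ge0$ and (i).

That $v\ge0$ is clear from the definition of $\tau$. For (ii), write $v=v(x,y)\ge1$, $c=c(x)$ and $r=r(x)$. If $x<y$, then $v$ whole rows lie between the two points, and we are done. Suppose $x>y$, so that $r(y)=r+v$ and $c(y)<c$. The points of intermediate value include those of row $r$ in columns less than $c$, those of row $r+v$ in columns at least $c$, and all those in the rows between. If $v\ge2$, this accounts for a point in each of the columns $0,\dots,b-1$. If $v=1$ and $c\le b$, it accounts for at least $\lfloor c/2\rfloor+\lfloor(b-c)/2\rfloor=\beta$ points. If $v=1$ and $c=b+1$, row $r$ alone gives $\beta+1$ points.

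For (iii), suppose $0<y-x\le\alpha$. Then $u(x,y)=0$ and $2\le\rho\le a-1$. If $\tau_x<\tau_y$, then $v(x,y)=\rho-1\ge1$. Otherwise $v(y,x)=a-\rho\ge1$. In both cases $|\tau_x-\tau_y|>\beta$ by (ii).
\end{proof}

For each pattern of length $k$ in $\tau$, choose a set representing it whose last position is as small as possible. Call every other $k$-set \emph{redundant}. We must prove that
\begin{equation}\label{goal}
\PP(A\text{ is redundant})=O(k\theta_d).
\end{equation}

Let $A$ be redundant, let $B$ be the chosen set with the same pattern, and let $\varphi:A\to B$ be the increasing bijection. Then $\varphi$ also preserves the order of values. For $x\in A$ put
\[
f(x)=c(\varphi(x))-c(x),\qquad g(x)=r(\varphi(x))-r(x).
\]
Adjoin a symbol $*$ with $f(*)=g(*)=0$, and call the elements of $A\cup\{*\}$ \emph{vertices}. At every vertex we have $f\equiv g\pmod2$. We call this common parity the \emph{colour} of the vertex.

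\begin{definition}
The \emph{horizontal cycle} is the directed cycle which starts at $*$, visits $A$ in order of increasing position, and returns to $*$. The \emph{vertical cycle} is defined likewise using values. The \emph{gap} of an edge is the set of points strictly between its ends in the relevant order. For an edge at $*$, this means the points before the first, or after the last, element of $A$.

A \emph{fall} is a horizontal edge along which $f$ decreases, or a vertical edge along which $g$ decreases. Its \emph{height} is the size of the decrease. We write $s$ and $t$ for the numbers of horizontal and vertical falls, and $m=s+t$. We call $A$ \emph{shallow} if every fall has height $1$.
\end{definition}

All gaps are disjoint from $A$, and the gaps of different edges of one cycle are disjoint from each other.

\begin{lemma}\label{falls}
The gap of a horizontal fall has at least $\alpha$ points, and that of a vertical fall has at least $\beta$ points. The gap of a fall of height at least $2$ has at least $d$ points.
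\end{lemma}

\begin{proof}
For a horizontal edge $(x,y)$ with $x,y\in A$, the fact that $\varphi$ preserves both orders gives
\[
f(x)-f(y)=u(x,y)-u(\varphi(x),\varphi(y))\le u(x,y).
\]
Likewise $g(x)-g(y)\le v(x,y)$ for a vertical edge. So Lemma \ref{room} applies to these edges.

A horizontal fall $(*,x)$ has height at most $c(x)$, and its gap has $x-1\ge(a\,c(x)-1)/2$ points, which suffices. The horizontal edge $(x,*)$ is never a fall, because $\varphi(x)\le x$ by the choice of $B$. Finally, vertical falls $(*,x)$ and $(x,*)$ have heights at most $r(x)-1$ and $a-r(x)$ respectively, and their gaps contain that many consecutive whole rows.
\end{proof}

\begin{lemma}\label{shallow}
Let $A$ be redundant and shallow.
\begin{itemize}
\item[(i)] We have $s,t\ge1$, and every fall has one end of each colour. Each colour class is a union of at most $s$ arcs of the horizontal cycle, and of at most $t$ arcs of the vertical cycle.
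\item[(ii)] If $s=t=1$, then the horizontal fall has a gap of at least $\alpha+1$ points, or the vertical fall has a gap of at least $\beta+1$ points.
\end{itemize}
\end{lemma}

\begin{proof}
If $s=0$, then $f$ vanishes identically. Since $A\ne B$, the function $g$ is then non-constant and takes only even values, so it has a fall of height at least $2$. Hence $s\ge1$, and similarly $t\ge1$. A fall of height $1$ changes the colour. The total increase of $f$ around the horizontal cycle equals its total decrease, which is $s$. So the colour changes at most $2s$ times around this cycle. The same argument applies to $g$, and (i) follows.

Suppose $s=t=1$, and let $M$ be the set of odd vertices. Each of $f,g$ takes just two consecutive values, one of which is $0$. So $\varphi$ fixes $A\setminus M$, and on $M$ we have $(f,g)=(\varepsilon,\varepsilon')$ for fixed $\varepsilon,\varepsilon'\in\{-1,1\}$. Each fall joins some $x\in M$ to a vertex which is either $*$ or a fixed point of $\varphi$. In the relevant order, $\varphi$ moves $x$ towards that vertex, and therefore into the gap.

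If $\varepsilon=\varepsilon'$, then $|\varphi(x)-x|=(a+1)/2=\alpha+1$ for all $x\in M$, which gives the first alternative. If $\varepsilon=-\varepsilon'$, then for all $x\in M$ the points $x$ and $\varphi(x)$ lie in adjacent rows, with the higher one further to the left. Their values differ by at least $\beta+1$ by Lemma \ref{room}(ii), which gives the second alternative.
\end{proof}

In proving \eqref{goal} we may assume that $k\theta_d\le1$. We claim that then
\begin{equation}\label{zlarge}
z\ge\tfrac14\log n.
\end{equation}
This is clear if $q>1/4$, so let $q\le1/4$. From $1-z\le\theta_d\le1/2$ we get $z\ge1/2$, and hence $k\ge n/(2d)\ge\sqrt n/3$. Also $1/k\ge\theta_d\ge(1-1.1q)^d\ge e^{-3z/2}$. Together these give \eqref{zlarge}.

Consider pairs of colourings $\chi,\chi':[n]\to\{0,1\}$. Call such a pair \emph{$j$-simple} if the number of colour changes of $\chi$ in order of position, plus the number of colour changes of $\chi'$ in order of value, is at most $2j$. Call $A$ \emph{exceptional} if, for some $j\ge2$, there is a $j$-simple pair which agrees on $A$ but disagrees on at least $14jd$ points. The number of $j$-simple pairs is at most $4(2n)^{2j}\le n^{3j}\le e^{12jz}$. So, by \eqref{theta},
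\begin{equation}\label{exc}
\PP(A\text{ is exceptional})\le\sum_{j\ge2}e^{12jz}\,\theta_d\,e^{-(14j-1)z}=O(\theta_d).
\end{equation}

The next lemma confines one colour class to a small subgrid. In it, we regard the rows as cyclically ordered, and likewise the non-empty columns.

\begin{lemma}\label{local}
Let $A$ be redundant, shallow and not exceptional, with $m\le d/300$. Then there are a set $\mathcal C$ of at most $90m$ columns, forming at most $s$ arcs, and a set $\mathcal R$ of at most $90m$ rows, forming at most $t$ arcs, with the following property. Every fall has an end which is either $*$ or a point $x$ with $(c(x),r(x))\in\mathcal C\times\mathcal R$.
\end{lemma}

\begin{proof}
Extend the colouring of $A$ to $[n]$ in two ways. For $\chi$, give the gap of each horizontal edge the colour of the initial vertex of that edge. For $\chi'$, do the same with vertical edges. By Lemma \ref{shallow}(i), $\chi$ changes colour at most $2s$ times and $\chi'$ at most $2t$ times. They agree on $A$, so they disagree on fewer than $14md$ points.

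Group the columns $0,\dots,2\beta-1$ into $\beta$ consecutive pairs, and the rows $1,\dots,2\alpha$ into $\alpha$ consecutive pairs. Let $\beta_i$ be the number of column pairs on which $\chi$ is constantly $i$. Let $\alpha_i$ be the number of row pairs on which $\chi'$ is constantly $i$. Then
\[
\beta_0+\beta_1\ge\beta-2s\ge d/3,\qquad \alpha_0+\alpha_1\ge\alpha-2t\ge d/3.
\]
A column pair meets a row pair in two points, so
\[
\beta_0\alpha_1+\beta_1\alpha_0<7md.
\]
Choose $i$ with $\beta_{1-i}\ge d/6$. Then $\alpha_i\le42m\le d/6$. Hence $\alpha_{1-i}\ge d/6$, and so $\beta_i\le42m$.

Let $\mathcal C$ be the set of columns on which $\chi$ takes the value $i$ somewhere. At most three columns are unpaired, so $|\mathcal C|\le2(\beta_i+2s)+3\le90m$. The set $\chi^{-1}(i)$ is a union of at most $s$ cyclic intervals of positions, so $\mathcal C$ forms at most $s$ arcs. Define $\mathcal R$ in the same way from $\chi'$; it satisfies the corresponding bounds. Every fall has an end of colour $i$, and this end has the required property.
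\end{proof}

We can now prove \eqref{goal}. By \eqref{exc} we may disregard exceptional sets. We divide the other redundant sets into four cases, and show that each case has probability $O(k\theta_d)$.

\medskip
\noindent{\sc Case 1:} \emph{$A$ is not shallow.}

By Lemma \ref{falls}, $A$ contains a point and misses the $d$ points immediately before or after it in one of the two orders. By \eqref{IJ}, this has probability at most $4n\cdot2q\,\theta_d=8k\theta_d$.

\medskip
\noindent{\sc Case 2:} \emph{$A$ is shallow and $m>d/300$.}

Put $h=\lfloor d/600\rfloor$. One of the cycles has $h$ falls which start at points of $A$. These points are followed by disjoint windows of $\beta$ points, all missed by $A$. We have $d+hd/3\le h\beta\le n/2$ and $k/h=O(z)$. So the probability is at most
\[
2\binom nh(2q)^h\theta_{h\beta}\le2\theta_d\Big(\frac{2ek}{h}\,e^{-z/3}\Big)^h=O(\theta_d),
\]
by \eqref{zlarge}.

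\medskip
\noindent{\sc Case 3:} \emph{$A$ is shallow, $m\ge3$, and two falls share a vertex.}

Suppose first that $q\le1/2$. From each of the two gaps take the window next to the shared vertex, with $\alpha$ points if horizontal and $\beta$ points if vertical. By Lemma \ref{room}(iii), their union has at least $\min\{2\beta,\alpha+\beta-1\}\ge d-1$ points. There are at most six choices for the two windows once the vertex is given. Allowing for the vertex $*$, the probability is at most $6(2qn+1)\theta_{d-1}$. This is $O(k\theta_d)$, because $\theta_{d-1}\le3\theta_d$ when $q\le1/2$.

Now suppose that $q>1/2$. Take three falls, not all in the same cycle, and a window of $\alpha$ or $\beta$ points, as before, in each gap. Their union has at least $\alpha+2\beta-2=d+\beta-2$ points. So the probability is at most $(2n)^3e^{-(\beta-2)/2}\theta_d=O(\theta_d)$.

\medskip
\noindent{\sc Case 4:} \emph{$A$ is shallow, $m\le d/300$, and either $m=2$ or no two falls share a vertex.}

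For each fall choose an end as in Lemma \ref{local}, and call it the \emph{anchor}. Take the window in the gap next to the anchor, with $\alpha$ points if horizontal and $\beta$ points if vertical. If $m=2$, lengthen one of the two windows by a point, as Lemma \ref{shallow}(ii) allows. The \emph{certificate} of $A$ is the set of $m$ quadruples recording, for each fall, the anchor, the cycle, the side of the anchor on which the window lies, and the length of the window. A given vertex occurs in at most eight possible quadruples.

The certificate determines the union $W$ of the windows, which is disjoint from $A$. We apply Lemma \ref{room}(iii). If $m=2$, then $|W|\ge(\alpha+\beta+1)-1=d$. If $m\ge3$, then
\[
|W|\ge m\beta-st\ge m\Big(\frac{d-1}2-\frac d{1200}\Big)\ge\frac{4md}9\ge\frac{(m+1)d}3.
\]
Also $|W|\le md$. So in both cases
\begin{equation}\label{W}
d+\frac{(m-2)d}3\le|W|\le\frac n2.
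\end{equation}

Next we count the certificates which arise for a given $m$. Fix $s$ and $t$. There are at most $2d$ columns, so the starting points of the arcs of $\mathcal C$ can be chosen in at most $\sum_{i\le s}\binom{2d}i\le(2ed/s)^s$ ways. The lengths of the arcs are positive integers with sum at most $90m$, and can be chosen in at most $2^{90m}$ ways. The same applies to $\mathcal R$. Since $s^st^t\ge(m/2)^m$, there are at most $2^{180m}(4ed/m)^m$ choices for $(\mathcal C,\mathcal R)$. Given these sets, the number of certificates is at most
\[
\binom{8((90m)^2+1)}{m}\le(C_1m)^m
\]
for an absolute constant $C_1$. Summing over $s$, we find at most $(C_2d)^m$ certificates, where $C_2$ is also absolute.

There are $O(1)$ certificates with $m=2$ and both anchors equal to $*$. By \eqref{W} they contribute $O(\theta_d)$. Every other certificate has at least $m-1$ distinct points among its anchors, and these must belong to $A$. By \eqref{theta}, \eqref{IJ} and \eqref{W}, the total contribution of these certificates is at most
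\[
\sum_{m\ge2}(C_2d)^m(2q)^{m-1}\theta_d\,e^{-(m-2)z/3}
=2C_2^2\,qd^2\,\theta_d\sum_{m\ge2}\big(2C_2ze^{-z/3}\big)^{m-2}.
\]
The last sum is at most $2$ by \eqref{zlarge}, and $qd^2\le2k$. This completes the proof of \eqref{goal}, and of the lower bound in \eqref{bounds}.

\subsection{Proof of Upper Bound}

Now let $\sigma\in S_n$ be arbitrary, and let $(1-\delta)\binom nk$ be its number of distinct patterns of length $k$. We need lower bounds for $\delta$.

\begin{definition}
For a pair of points $p=(x,y)$ with $x<y$, put $H_p=\{x+1,\dots,y\}$. Let $V_p$ consist of $y$ and the points with values strictly between $\sigma_x$ and $\sigma_y$, and put $J_p=H_p\cup V_p$. Let $E_p$ be the event that $x\in A$ and $A\cap J_p=\emptyset$. The pair is \emph{ascending} if $\sigma_x<\sigma_y$, and \emph{descending} otherwise.
\end{definition}

From the definition and \eqref{IJ},
\begin{equation}\label{pair}
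|J_p|\le(y-x)+|\sigma_y-\sigma_x|-1,\qquad \PP(E_p)\ge q\,\theta_{|J_p|}.
\end{equation}

\begin{lemma}\label{second}
For every pair $p$ we have $\delta\ge\PP(E_p)$. For a family $\mathcal F$ of pairs, put
\[
\mu=\sum_{p\in\mathcal F}\PP(E_p),\qquad \Delta=\sum_{p\in\mathcal F}\ \sum_{p'\in\mathcal F\setminus\{p\}}\PP(E_p\cap E_{p'}).
\]
If $\mu>0$, then $\delta\ge\mu^2/(\mu+\Delta)$.
\end{lemma}

\begin{proof}
If $E_p$ occurs, then replacing $x$ by $y$ preserves the pattern of $A$ and increases the sum of its positions. So every pattern has a representative for which no $E_p$ occurs, and $\delta\ge\PP(\bigcup_pE_p)$. Let $Z$ be the number of $p\in\mathcal F$ for which $E_p$ occurs. By the Cauchy--Schwarz inequality, $\PP(Z>0)\ge(\mathbb EZ)^2/\mathbb E(Z^2)=\mu^2/(\mu+\Delta)$.
\end{proof}

By (B2), $\sigma$ is not an $(n-d)$-separator. So by (B1) and \eqref{pair}, some pair has $|J_p|\le d$, and hence $\delta\ge q\theta_d$. It remains to show that $\delta$ is at least a constant multiple of $\min\{1,k\theta_{d+2}\}$, and that $\delta\to1$, uniformly in $\sigma$, when $k\theta_{d+2}\to\infty$.

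Fix $\lfloor n/(d+3)\rfloor\ge d/3$ disjoint vertical windows of $d+3$ points each, and call them \emph{bands}. Put $K=d^{2/3}$. A band is \emph{heavy} if more than $K$ of its points lie in some horizontal window of at most $4d$ points. Otherwise it is \emph{light}.

\begin{lemma}\label{heavy}
A heavy band contains at least $K/2$ pairs $p$ with $|J_p|=O(K)$.
\end{lemma}

\begin{proof}
In the plot of $\sigma$, more than $K$ points of the band lie in a $4d\times(d+3)$ rectangle. Cut each side into $\lfloor\sqrt{K/2}\rfloor$ equal parts. This gives at most $K/2$ cells, with sides $O(d/\sqrt K)=O(K)$. Within each cell, pair every point except the last with the next point to its right.
\end{proof}

\begin{lemma}\label{light}
Suppose at least half of the bands are light. Then there is a family $\mathcal F$ of pairs with $\mu\ge k\theta_{d+2}/24$, such that $|J_p|\le4d$ for all $p\in\mathcal F$, and $|J_p\cap J_{p'}|\le2K$ for all distinct $p,p'\in\mathcal F$ with $E_p\cap E_{p'}\ne\emptyset$.
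\end{lemma}

\begin{proof}
We begin with the averaging argument of \cite{H}. List the points of a light band from left to right, and consider the $d+2$ pairs of successive points. Their differences in position sum to at most $n-1$. Their absolute differences in value sum to at most twice the total distance of the values from the middle of the band, and so to at most $(d+3)^2/2$. Since $2n+2<(d+2)^2$, we obtain from \eqref{pair} that
\[
\sum_p|J_p|\le n-1+\frac{(d+3)^2}2-(d+2)<(d+2)^2.
\]
Discard the pairs with $|J_p|>4d$. At least $d/2$ pairs remain, and the average of $|J_p|$ over them is still less than $d+2$. The sequence $\theta_j$ is non-increasing and convex, because $\theta_j-\theta_{j+1}=\binom{n-j-1}{k-1}/\binom nk$ for $j<n$. By Jensen's inequality, the remaining pairs satisfy $\sum_p\PP(E_p)\ge(d/2)\,q\,\theta_{d+2}$.

Do this in every light band. Let $\mathcal F$ consist of the ascending pairs so obtained or of the descending ones, whichever gives the larger $\mu$. Then
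\[
\mu\ge\frac12\cdot\frac d6\cdot\frac d2\,q\,\theta_{d+2}\ge\frac{k\theta_{d+2}}{24}.
\]

Distinct pairs $p,p'\in\mathcal F$ have distinct left ends. Suppose $E_p$ and $E_{p'}$ both occur. If $H_p$ met $H_{p'}$, then one of these windows would contain the left end of the other pair, which lies in $A$. So $H_p\cap H_{p'}=\emptyset$. As the pairs have the same direction, the same reasoning gives $V_p\cap V_{p'}=\emptyset$. Finally, $V_p$ and $V_{p'}$ lie in light bands, so
\[
|J_p\cap J_{p'}|\le|H_p\cap V_{p'}|+|H_{p'}\cap V_p|\le2K.\qedhere
\]
\end{proof}

We finish with three cases. Below, $o(1)$ refers to $n\to\infty$ and is uniform in $k$ and $\sigma$. We may assume that $\theta_{d+2}>0$, since otherwise there is nothing left to prove.

\medskip
\noindent{\sc Case 1:} $n\ge k^2$.

Here $1-\delta\le k!/\binom nk\le k!/k^k\le1/k$, which gives both assertions.

\medskip
\noindent{\sc Case 2:} $n<k^2$ \emph{and} $q\le d^{-3/4}$.

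Here $z>1$ and $qK=o(1)$. If at least half of the bands are light, take $\mathcal F$ from Lemma \ref{light}. Otherwise let $\mathcal F$ consist of the pairs given by Lemma \ref{heavy} in all the heavy bands. In the latter case,
\[
\mu\ge\frac d6\cdot\frac K2\cdot q\,(1-O(qK))\ge\frac K{24}.
\]
In either case, distinct $p,p'\in\mathcal F$ with $E_p\cap E_{p'}\neq\emptyset$ have distinct left ends and satisfy $|J_p|+|J_{p'}|\le8d$ and $|J_p\cap J_{p'}|=O(K)$. Since $\theta_{j+1}\ge(1-2q)\theta_j$ for $j\le8d$, we obtain from \eqref{theta}, \eqref{IJ} and \eqref{pair} that
\begin{align*}
\PP(E_p\cap E_{p'})&\le\Big(\frac k{n-8d}\Big)^2(1-2q)^{-O(K)}\,\theta_{|J_p|+|J_{p'}|}\\
&\le(1+o(1))\,\PP(E_p)\,\PP(E_{p'}).
\end{align*}
Thus $\Delta\le(1+o(1))\mu^2$, and Lemma \ref{second} gives
\[
\delta\ge(1-o(1))\frac{\mu}{1+\mu},\qquad\text{where}\quad\mu\ge\frac1{24}\min\{K,\ k\theta_{d+2}\}.
\]
Since $K\to\infty$, both assertions follow.

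\medskip
\noindent{\sc Case 3:} $q>d^{-3/4}$.

Here $z>d^{1/4}$, so $e^{z/3}\ge n^2$. In particular $k\theta_{d+2}\le ne^{-z}=o(1)$, and only the first assertion is at issue. If some pair has $|J_p|\le d/2$, then
\[
\delta\ge q\,\theta_{|J_p|}\ge q\,e^{z/2}\theta_d\ge k\theta_{d+2}.
\]
Otherwise all bands are light, by Lemma \ref{heavy}, and we take $\mathcal F$ from Lemma \ref{light}. For distinct $p,p'\in\mathcal F$ with $E_p\cap E_{p'}\ne\emptyset$, we have
\[
|J_p\cup J_{p'}|\ge|J_p|+d/2-2K\ge|J_p|+d/3.
\]
Since $q\ge1/n$, it follows that $\PP(E_p\cap E_{p'})\le\theta_{|J_p|}e^{-z/3}\le\PP(E_p)/n$. As $|\mathcal F|\le n$, we get $\Delta\le\mu$, and so $\delta\ge\mu/2\ge k\theta_{d+2}/48$. This completes the proof of Theorem \ref{main}.

\subsection{Proof of Corollary \ref{cor}}

(i) Let $q\le\gamma$ and $j\in\{d,d+2\}$. Since $|j-\sqrt{2n}|\le2$, we have for large $n$ that
\begin{equation}\label{asym}
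\theta_j=(1-q)^j\prod_{i=0}^{j-1}\Big(1-\frac{ki}{(n-i)(n-k)}\Big)=e^{O_\gamma(q)}(1-q)^{\sqrt{2n}}.
\end{equation}
Substituting this in \eqref{bounds} gives (i).

\medskip
\noindent(ii) Put $\omega=k\sqrt{2/n}-\log k$. Then $k\theta_d\le ke^{-qd}\le e^{2-\omega}$, so
\[
Q(k,n-k)\ge1-C_0e^{2-\omega}.
\]
On the other hand, suppose $k\to\infty$ and $\omega\to-\infty$. Then $q\sqrt{2n}\le\log n$, so $q^2\sqrt n\to0$. By \eqref{asym}, $k\theta_{d+2}=(1+o(1))e^{-\omega}\to\infty$, and hence $Q(k,n-k)\to0$.

So there is a constant $T=T(\eta)$ such that, for large $k$, we have $Q(k,n-k)\ge\eta$ when $\omega\ge T$ and $Q(k,n-k)<\eta$ when $\omega\le-T$. Therefore
\[
\Big\lfloor\frac{2k^2}{(\log k+T)^2}\Big\rfloor\le F_\eta(k)\le\frac{2k^2}{(\log k-T)^2}.
\]

\medskip
\noindent(iii) Since $\tau$ does not depend on $k$, we may sum over $k$. The sets with at most one point contribute $O(n)$, and so
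\[
2^n-\pat(n)\le O(n)+C_0\sum_{k\ge2}k\binom{n-d}k=O(n2^{n-d})=O\big(n2^{n-\sqrt{2n}}\big).
\]
The matching bound is the second inequality in \eqref{miller}. \qed

\section{Discussion}

Theorem \ref{main} determines $1-Q(k,l)$ up to a constant factor when $l/n$ is bounded below, and up to a factor $O(n)$ in general. For $l\ge d+2$ we have
\[
\frac{\theta_d}{\theta_{d+2}}=\frac{(n-d)(n-d-1)}{(l-d)(l-d-1)},
\]
so our two bounds separate when $l=o(n)$. It would be interesting to find the exact order in this range, beginning with the number of repetitions forced at length $F(k)+1$.

Two questions remain about the transition in Corollary \ref{cor}(ii). The first is whether $Q(k,n-k)$ has a limit when $k\to\infty$ and $k\sqrt{2/n}-\log k$ tends to a constant. The second concerns larger $n$, where we have shown that $Q(k,n-k)\to0$ but have not found the rate. If the events $E_p$ behaved independently, one would expect $-\log Q(k,n-k)$ to have order $k\theta_d$ for $2k\le n\le k^2$. Our results confirm this only when $k\theta_d$ is below a small constant.

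\end{document}
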